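\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\En{{\mathcal E}}
\def\ep{\varepsilon}

\begin{document}

\title[Compound Poisson approximation and additive dimension]
{NON-UNIFORM BOUNDS IN THE COMPOUND POISSON APPROXIMATION:\\
INFORMATIONAL DISTANCES AND ADDITIVE DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 60E, 60F}
\keywords{Accompanying laws, R\'enyi divergence, relative entropy, dissociated sets}

\begin{abstract}
Let $W$ be a sum of independent discrete random vectors, each non-zero with
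probability at most $p$, and let $Z$ have the accompanying compound Poisson law.
We prove that $\P\{W=x\}\le(1-p)^{-Cd}\,\P\{Z=x\}$ for all $x$, where $C$ is an
absolute constant and $d$ is the additive dimension of the set of values of the
summands. For $p\le\frac12$ the exponent has the correct order for every set of
values, and for arbitrary non-negative integer-valued summands the factor
becomes $(x+1)^{Cp}$. With no restriction on $p$, we also determine the relative
entropy up to an error of order $d$.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Consider independent random vectors $X_1,\dots,X_n$ with values in
$A\cup\{0\}$, where $A$ is a finite set of non-zero points of a Euclidean
space. Put $W=X_1+\dots+X_n$ and
$$
p_j=\P\{X_j\ne0\},\qquad p=\max_j p_j,\qquad
\lambda_{ja}=\P\{X_j=a\},\qquad \lambda_a=\sum_j\lambda_{ja}.
$$
The accompanying compound Poisson law is the distribution of
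$Z=\sum_{a\in A}aZ_a$, where the $Z_a$ are independent Poisson variables with
means $\lambda_a$. With $w(x)=\P\{W=x\}$ and $v(x)=\P\{Z=x\}$, we study the
distances
$$
D=\sum_x w(x)\log\frac{w(x)}{v(x)},\qquad
\chi^2=\sum_x\frac{(w(x)-v(x))^2}{v(x)},\qquad
D_\infty=\log\max_x\frac{w(x)}{v(x)}.
$$
The last one dominates the R\'enyi divergences of all orders. In particular
$D\le\log(1+\chi^2)\le D_\infty$. Moreover, $e^{D_\infty}$ is the best constant
$K$ in the Poissonization inequality $\E f(W)\le K\,\E f(Z)$, $f\ge0$.

The Bernoulli case $A=\{1\}$ is well understood. Borisov and Ruzankin
\cite{B-R} bounded $w/v$ by a function of $p$ alone, and D\"umbgen and Wellner
\cite{D-W} showed that
\begin{equation}\label{DW}
w(x)\le(1-p)^{-1}\,v(x).
\end{equation}
Bobkov, Chistyakov and G\"otze \cite{B-C-G1,B-C-G2} used non-uniform bounds to
obtain informational counterparts of the Barbour--Hall theorem \cite{B-H}:
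\begin{equation}\label{BCG}
D\sim\Big(\frac{\lambda_2}{\lambda}\Big)^2(1+\log F),\qquad
\chi^2\sim\Big(\frac{\lambda_2}{\lambda}\Big)^2\sqrt F,\qquad
F=\frac{\max(1,\lambda)}{\max(1,\lambda-\lambda_2)}.
\end{equation}
In this formula $\lambda=\sum p_j$ and $\lambda_2=\sum p_j^2$. The sign $\sim$
stands for two-sided bounds with absolute positive constants.

For general summands the arithmetic of $A$ matters. On the line, the
Kolmogorov distance between $W$ and $Z$ is always $O(p)$ (Zaitsev \cite{Z}),
but no such bound holds for the distances above or for total variation.
The elementary estimates $D\le\sum p_j^2$ and $D_\infty\le\sum p_j$ grow with
$n$. The informational bounds of Barbour, Johnson, Kontoyiannis and Madiman
\cite{B-J-K-M} work best when the laws of the non-zero parts of the $X_j$ are
close to each other. The total variation bounds of Roos \cite{R} need no such
assumption, and in terms of $p$ and $A$ they give $O(p\,|A|)$.

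We show that the relevant parameter is one that can be exponentially smaller
than $|A|$. A finite set is called \emph{dissociated} if its subsets have
distinct sums. The \emph{additive dimension} $d=d(A)$ is the largest size of a
dissociated subset of $A$. For example, if $A$ consists of integers from
$[-M,M]$, then $2^d\le dM+1$, so that $d\le C\log(M+1)$. Here and below, $C$ and
$c$ denote positive absolute constants, not always the same.

\begin{theorem}\label{T1}
If $p<1$, then for all $x$
\begin{equation}\label{main}
\P\{W=x\}\,\le\,(1-p)^{-Cd}\ \P\{Z=x\}.
\end{equation}
In particular, all R\'enyi divergences of $W$ from $Z$ are at most
$Cd\log\frac1{1-p}$.
\end{theorem}

The factor does not depend on the number of summands or on the point $x$, and
no smoothness or aperiodicity is assumed. If $A$ is a basis of $\R^d$ and $W$
has independent binomial coordinates, the local limit theorem shows that the
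factor cannot be smaller than $(1-p)^{-d/2}$. For $p\le\frac12$, the exponent
in \eqref{main} has the correct order for each individual set $A$.

\begin{theorem}\label{T2}
For every $A$ and every $0<p\le\frac12$,
$$
\sup D_\infty\,\sim\,p\,d(A),
$$
where the supremum runs over all $n$ and all independent $X_j$ with values in
$A\cup\{0\}$ such that $\P\{X_j\ne0\}\le p$.
\end{theorem}

In the classical setting of non-negative integer-valued summands, the
restriction to finitely many values disappears.

\begin{corollary}\label{C3}
For arbitrary independent non-negative integer-valued $X_j$ with $p\le\frac12$,
$$
\P\{W=k\}\,\le\,(k+1)^{Cp}\ \P\{Z=k\},\qquad k=0,1,\dots
$$
The exponent is optimal up to the value of $C$.
\end{corollary}

We next allow $p$ to be close or equal to $1$. Let $Q(W)=\max_x w(x)$ and
$Q(Z)=\max_x v(x)$.

\begin{theorem}\label{T4}
With no restriction on $p$,
\begin{equation}\label{KL1}
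\Big|\,D-\log\frac{Q(W)}{Q(Z)}\,\Big|\,\le\,Cd.
\end{equation}
Moreover, for $p\le\frac12$,
\begin{equation}\label{KL2}
D\,\le\,\frac{Cdp}{\log(1/p)}.
\end{equation}
\end{theorem}

For Bernoulli sums $Q(W)/Q(Z)\sim\sqrt F$, so \eqref{KL1} reads
$D=\frac12\log F+O(1)$. It therefore extends the degenerate (large $F$) part of
the first relation in \eqref{BCG} to general summands. The bound \eqref{KL2}
is of the correct order in the worst case when $d\ge C\log(1/p)$
(Remark \ref{sharp}). For $A=\{1\}$ and small $p$, \eqref{BCG} is finer.

Writing $H$ for the Shannon entropy, we also obtain the following.

\begin{corollary}\label{C5}
With no restriction on $p$, we have $\,|H(Z)-H(W)-D|\le Cd$.
\end{corollary}

One of the main tools is the inequality $H(W)\le\log\frac1{Q(W)}+Cd$.
It parallels the bound of Bobkov and Madiman \cite{B-M} for log-concave laws on
$\R^d$. For weighted sums of fair coins, multiplicative comparisons of
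R\'enyi entropies were recently obtained by Li \cite{L}.

To prove Theorem \ref{T1}, we condition on $W=x$, let the summands arrive at
random times, and retain only the running sum. This is a Markovian projection
in the spirit of Gy\"ongy \cite{Gy}. A related entropy argument was used by
Jaeger and Tessaro \cite{J-T} to compare sampling with and without replacement.
A direct estimate of the resulting integral loses a logarithm of $n$. We remove
this loss by also revealing the running sum at finitely many times, selected by
an energy increment argument like the one in Szemer\'edi's regularity lemma.
We make no attempt to optimize the constants. The sections are the following:

\vskip2mm
1. \ Introduction

2. \ General bounds on relative entropy and ratios of probabilities

3. \ Symmetric compound Poisson laws

4. \ Entropy and additive dimension

5. \ Smoothing estimates

6. \ Proof of Theorem \ref{T1} in the non-degenerate case

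7. \ Proof of Theorem \ref{T1} in the degenerate case

8. \ Proof of Theorem \ref{T2} and Corollary \ref{C3}

9. \ Relative entropy and difference of entropies

\section{{\bf General Bounds on Relative Entropy and Ratios of Probabilities}}

\noindent
We may assume that all $p_j>0$. The group generated by $A$ is isomorphic to some
$\Z^N$, so we also assume that $A\subset\Z^N$. Integrals in $d\theta$ are taken
with respect to the uniform probability measure on $[-\pi,\pi]^N$. The function
$$
\Psi(u,u')=u\log\frac u{u'}-u+u'=\sup_{z>0}\,\big[u\log z-u'(z-1)\big],
\qquad u,u'\ge0,
$$
is convex and homogeneous of degree one, hence subadditive.

\begin{lemma}\label{flow}
Let probability functions $\nu_t$ and $v_t$ satisfy, on an open interval,
$$
\dot\nu_t(y)=\sum_i\big(m_i(y-a_i)-m_i(y)\big),\qquad
\dot v_t(y)=\sum_i\kappa_i\,\big(v_t(y-a_i)-v_t(y)\big),
$$
where the sums are finite, $\kappa_i>0$, and $m_i\ge0$ depends continuously on
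$t$. Suppose that $\nu_t$ has a fixed finite support $S$, that $v_t>0$ on $S$,
and that $m_i(y)>0$ only if $y,\,y+a_i\in S$. Then
$$
\frac d{dt}\,D(\nu_t||v_t)\le\sum_i\sum_y\Psi\big(m_i(y),\kappa_i\nu_t(y)\big).
$$
\end{lemma}

\begin{proof}
Put $g=\nu_t/v_t$ on $S$ and $g=0$ elsewhere. The derivative equals
$$
\sum_i\sum_y\Big[m_i(y)\log\frac{g(y+a_i)}{g(y)}
-\kappa_iv_t(y)\big(g(y+a_i)-g(y)\big)\Big].
$$
The terms with $y\notin S$ are non-positive. For $y\in S$, take
$z=g(y+a_i)/g(y)$ in the variational formula for $\Psi$.
\end{proof}

Fix $x$ with $w(x)>0$. Let $\tau_1,\dots,\tau_n$ be uniform on $(0,1]$,
independent of each other and of $X=(X_1,\dots,X_n)$, and put
$W(t)=\sum_{j:\,\tau_j\le t}X_j$. We write $\P_x$ and $\E_x$ for probability
and expectation given $W=x$.

A finite set $T\subset(0,1)$ divides $(0,1]$ into $|T|+1$ intervals, called
cells. Let $\F_T$ be generated by $W(t)$, $t\in T$. For an interval $I$, define
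$$
\rho_j^T(I)=\frac1{p_j|I|}\ \P_x\{X_j\ne0,\ \tau_j\in I\mid\F_T\}.
$$
Given $X$ and the cells that contain them, the $\tau_j$ are uniform in these
cells. Hence $\rho_j^T(I)$ is the same for all subintervals $I$ of one cell.
If $I$ is a union of cells, $\rho_j^T(I)$ is the average of the values on these
cells, weighted by length.

For $t\in(0,1)\setminus T$, let $t^+$ be the first point of $T\cup\{1\}$ after
$t$, and put
\begin{equation}\label{rbeta}
r_j=\rho_j^{T\cup\{t\}}\big((t,t^+]\big),\qquad
\beta_j=\rho_j^{T\cup\{t\}}\big((0,t]\big).
\end{equation}

\begin{proposition}\label{ratio}
If $p<1$, then for every finite $T\subset(0,1)$
\begin{equation}\label{rat}
\log\frac{w(x)}{v(x)}\le\int_0^1\sum_{j=1}^n\frac{t\,p_j^2}{1-tp_j}\
\E_x\,(r_j-1)(1-\beta_j)\,dt.
\end{equation}
\end{proposition}

\begin{proof}
Let $Z(t)$ be the compound Poisson process with $Z(1)=Z$, and let $v_t$ be its
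probability function. Let $G$ run over the events of positive probability that
prescribe $W(1)=x$ and all the values $W(t)$, $t\in T$. Let $G'$ be the
corresponding event for $Z(\cdot)$. By the log-sum inequality,
$$
\log\frac{w(x)}{v(x)}\le\sum_G\P_x(G)\log\frac{\P(G)}{\P(G')}.
$$
So it suffices to bound $\log(\P(G)/\P(G'))$ by the integral in \eqref{rat} with
$\E(\,\cdot\mid G)$ in place of $\E_x$.

Under $\P$, the process $\xi(t)=(X_j1_{\{\tau_j\le t\}})_{j\le n}$ is Markov: its
$j$-th coordinate jumps from $0$ to $a$ at rate $\lambda_{ja}/(1-tp_j)$. Denote
the state after this jump by $\xi^{ja}$.

Let $t$ lie inside a cell $(t_0,t_1]$. Conditionally on $G$, let $\nu_t$ be the
law of $W(t)-W(t_0)$, and let $m_{ja}(y)\,dt$ be the probability that this
increment equals $y$ and that the $j$-th coordinate jumps to $a$ during
$(t,t+dt]$. Lemma \ref{flow} gives
\begin{equation}\label{der1}
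\frac d{dt}\,D(\nu_t||v_{t-t_0})\le
\sum_{j,a,y}\Psi\big(m_{ja}(y),\lambda_{ja}\nu_t(y)\big).
\end{equation}
This relative entropy tends to $0$ as $t\downarrow t_0$, because
$\nu_t/v_{t-t_0}$ is bounded and $\nu_t(0)\to1$. As $t\uparrow t_1$, it tends to
$-\log v_{t_1-t_0}(z)$, where $z$ is the increment prescribed by $G$. Thus the
left side of \eqref{der1}, integrated over all cells, gives $-\log\P(G')$.

Now let $M_t=\P(G\mid\xi(u),\,u\le t)$ and
$$
\Xi(t)=\E(\log M_t\mid G)=\E\,(M_t\log M_t)/\P(G).
$$
Since $\xi$ has no fixed jump times, $\Xi$ is continuous, and
$\Xi(1)-\Xi(0)=-\log\P(G)$. Inside a cell, $M_t=1_{G_0}h_t(\xi(t))$, where $G_0$
is the part of $G$ that concerns times up to $t_0$, and $h_t$ solves the backward
Kolmogorov equation. Therefore
$$
\Xi'(t)=\frac1{\P(G)}\sum_{j,a}\frac{\lambda_{ja}}{1-tp_j}\
\E\,1_{G_0}1_{\{\xi_j(t)=0\}}\,\Psi\big(h_t(\xi(t)^{ja}),h_t(\xi(t))\big).
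$$
On the event $G\cap\{W(t)-W(t_0)=y\}$ the variables $r_j,\beta_j$ are constant.
The conditional probability of $\xi_j(t)=0$ given this event is $1-tp_j\beta_j$,
and $\sum_am_{ja}(y)=p_jr_j\nu_t(y)$. Grouping the states according to $y$ and
using the subadditivity of $\Psi$, we get
\begin{equation}\label{der2}
\Xi'(t)\ge\sum_{j,a,y}\Psi\big(m_{ja}(y),z_j\lambda_{ja}\nu_t(y)\big),\qquad
z_j=\frac{1-tp_j\beta_j}{1-tp_j}.
\end{equation}
Finally, $\Psi(m,u)-\Psi(m,zu)=m\log z+u(1-z)\le(m-u)(z-1)$. Hence the right
side of \eqref{der1} exceeds $\Xi'(t)$ by at most
$$
\sum_jp_j\,\E\big((r_j-1)(z_j-1)\mid G\big),\qquad
z_j-1=\frac{tp_j(1-\beta_j)}{1-tp_j}.
$$
Integration over $t$ completes the proof.
\end{proof}

\section{{\bf Symmetric Compound Poisson Laws}}

\noindent
Let $\Gamma\subset\Z^N\setminus\{0\}$ be finite. For a vector
$t=(t_a)_{a\in\Gamma}$ with $t_a\ge0$, put $|t|=\sum t_a$ and let $\mu_t$ be the
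probability function with characteristic function
$$
\exp\Big\{-\sum_{a\in\Gamma}t_a\,(1-\cos\langle a,\theta\rangle)\Big\}.
$$
It is even and attains its maximum at $0$. Define
$$
\Phi(t)=-\log\mu_t(0),\qquad f_t(y)=\frac{\mu_t(y)}{\mu_t(0)},\qquad
L_t(y)=-\log f_t(y)\in[0,\infty].
$$
Since $\partial\mu_t(y)/\partial t_a=\frac12(\mu_t(y+a)+\mu_t(y-a))-\mu_t(y)$,
we have
$$
c_a(t):=\frac{\partial\Phi(t)}{\partial t_a}=1-f_t(a)\in(0,1].
$$

The next lemma is essentially known. For Gaussian measures on lattices it is
due to Regev and Stephens-Davidowitz \cite{R-S}, and Price \cite{Pr} derived from
their inequality the monotonicity for finite abelian Cayley graphs. We give a
direct proof by Ginibre's duplication of variables \cite{Gi}.

\begin{lemma}\label{par}
For all $y,z\in\Z^N$,
\begin{equation}\label{pl}
L_t(y+z)+L_t(y-z)\le2L_t(y)+2L_t(z).
\end{equation}
Each $c_a(t)$ is non-increasing in every coordinate of $t$.
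\end{lemma}

\begin{proof}
Let $Y,Y'$ be independent with law $\mu=\mu_t$. The pair $(Y+Y',Y-Y')$ is
compound Poisson, and the four jumps $(\pm a,\pm a)$ have equal rates. Given the
total number of jumps for each $a$, its two coordinates are thus independent
with a common (random) probability function $\pi$. Hence
$\mu(y)\mu(z)=\E\,\pi(y+z)\pi(y-z)$, and in particular
$\E\,\pi(y)^2=\mu(y)\mu(0)$. Cauchy's inequality gives \eqref{pl}. In turn,
\eqref{pl} and the arithmetic-geometric mean inequality give
$$
\frac{\partial f_t(y)}{\partial t_a}
=\frac{f_t(y+a)+f_t(y-a)}2-f_t(y)f_t(a)\ge0. \qedhere
$$
\end{proof}

The following bound plays the role of Stam's inequality for Fisher information.

\begin{lemma}\label{stam}
We have $c_a(2t)\le\frac12L_t(a)$. Consequently, $c_a(st)\ge\frac14$ for
$0\le s\le c_a(t)$.
\end{lemma}

\begin{proof}
Write $\mu=\mu_t$ and $L=L_t$. We may assume $L(a)<\infty$, and sum below over
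the support of $\mu$, which is a group containing $a$. The inequality
$(u-u')^2\le\frac12(u^2-u'^2)\log(u/u')$, summation by parts and \eqref{pl} give
\begin{align*}
\mu_{2t}(0)-\mu_{2t}(a)&=\frac12\sum_y\big(\mu(y+a)-\mu(y)\big)^2\\
&\le\frac14\sum_y\mu(y)^2\big(L(y+a)+L(y-a)-2L(y)\big)
\le\frac12\,L(a)\,\mu_{2t}(0).
\end{align*}
The sums converge absolutely by \eqref{pl}, since $\mu L\le1$.

It follows that $c_a(t)\ge1-e^{-2c_a(2t)}\ge2c_a(2t)/(1+2c_a(2t))$, that is,
$$
\frac1{c_a(t)}-2\le\frac12\Big(\frac1{c_a(2t)}-2\Big).
$$
By iteration, $1/c_a(2^{-i}t)\le2+2^{-i}/c_a(t)$. It remains to choose $i\ge0$
with $c_a(t)\le2^{-i}<2c_a(t)$ and to use monotonicity.
\end{proof}

\section{{\bf Entropy and Additive Dimension}}

\noindent
The dimension enters the upper bounds only through the following standard
consequence of the Sauer--Shelah lemma \cite{Sa,Sh}. That lemma says that a
subset of $\{0,1\}^l$ which misses some pattern on every set of $d+1$
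coordinates has at most $\sum_{i\le d}\binom li$ elements.

\begin{lemma}\label{sauer}
Let $b_1,\dots,b_l$ be elements, possibly repeated, of a set of additive
dimension $d$. The number $\mathcal N$ of their distinct subset sums satisfies
$$
\log\mathcal N\le d\log(1/z)+zl,\qquad 0<z\le1.
$$
\end{lemma}

\begin{proof}
Represent each subset sum as $\sum\ep_ib_i$ with the $\ep\in\{0,1\}^l$ that
minimizes $\sum2^i\ep_i$. On any $d+1$ coordinates two different patterns give the
same sum, and the more expensive one never occurs. Hence
$\mathcal N\le\sum_{i\le d}\binom li\le z^{-d}(1+z)^l$.
\end{proof}

\begin{proposition}\label{dim}
Let $\Gamma$ have additive dimension $d$. For every $t$,
\begin{equation}\label{dbl}
\sum_at_ac_a(t)\le19d,\qquad \Phi(st)\le\Phi(t)+19d\log s\quad(s\ge1).
\end{equation}
Moreover, there is a vector $u\ge t$ such that
\begin{equation}\label{reg}
\Phi(u)\le\Phi(t)+38d,\qquad\sum_at_aL_u(a)\le38d.
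\end{equation}
\end{proposition}

\begin{proof}
Let $(b_i)$ be a random list containing each $a$ an independent Poisson number of
times, with mean $2t_a$. Then $\mu_t$ is the law of $\sum b_i(\ep_i-\ep_i')$,
where $\ep_i,\ep_i'$ are independent fair $0$-$1$ variables. So
$\mu_t(0)\ge\E\,\mathcal N^{-1}$, and by Jensen's inequality and Lemma \ref{sauer},
\begin{equation}\label{crude}
\Phi(t)\le d\log32+|t|/16.
\end{equation}
Put $\delta_a=t_ac_a(t)$, and join $0$ to $\delta$ by the path with coordinates
$t_a\min(s,c_a(t))$, $0\le s\le1$. This path lies below $st$. By Lemmas \ref{par}
and \ref{stam},
$$
\Phi(\delta)\ge\sum_at_a\int_0^{c_a(t)}c_a(st)\,ds\ge\frac{|\delta|}4.
$$
Applying \eqref{crude} to $\delta$, we get $|\delta|\le19d$. The second bound in
\eqref{dbl} follows by integration along the ray through $t$.

By \eqref{crude}, $\Phi(u)-|u|/2$ attains its maximum over $u\ge t$. At a point of
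maximum $c_a(u)\le\frac12$ for all $a$, with equality whenever $u_a>t_a$. Hence
$$
\Phi(u)-\Phi(t)\le|u-t|\le2\sum_au_ac_a(u)\le38d.
$$
The last claim follows from $L_u(a)=-\log(1-c_a(u))\le2c_a(u)$.
\end{proof}

If $V$ is symmetric, \eqref{pl} gives $\E L_u(y+V)\le L_u(y)+\E L_u(V)$. So, for
a sum $V$ of independent symmetric vectors $V_i$,
\begin{equation}\label{ent}
H(V)\le-\E\log\mu_u(V)=\Phi(u)+\E L_u(V)\le\Phi(u)+\sum_i\E L_u(V_i).
\end{equation}
From now on $d=d(A)$. Denote by $J_j=H(W)-H(W-X_j)$ the mutual information
between $X_j$ and $W$.

\begin{proposition}\label{HQ}
With no restriction on $p$,
\begin{gather}
H(W)\le\log\frac1{Q(W)}+Cd,\qquad
\max\{H(W),H(Z)\}\le\log\frac1{Q(Z)}+Cd,\label{HQ1}\\
J_1+\dots+J_n\le Cd.\label{HQ2}
\end{gather}
\end{proposition}

\begin{proof}
Primes will denote independent copies. First take $\Gamma=A$ and $t_a=\lambda_a$,
with $u$ as in \eqref{reg}. Fourier inversion gives $Q(Z)\le e^{-\Phi(t)}$. By
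\eqref{pl}, $\E L_u(X_j-X_j')\le4\,\E L_u(X_j)$, so \eqref{ent} yields
$$
H(W)\le H(W-W')\le\Phi(u)+4\sum_a\lambda_aL_u(a)\le\Phi(t)+Cd.
$$
Conditioning on the numbers of jumps gives
$\E L_u(Z-Z')\le2\sum_a\lambda_aL_u(a)$, so $H(Z)$ obeys the same bound. This
proves the second inequality in \eqref{HQ1}.

Next, let $A^*$ be the set of non-zero differences of elements of $A\cup\{0\}$.
We claim that $d(A^*)\le Cd$. Let $b_i=a_i-\tilde a_i$, $i\le l$, be dissociated.
Let $4t_a$ be the number of occurrences of $a\in A$ among all $a_i$ and
$\tilde a_i$, so that $\Phi(t)\le|t|\le l/2$. Apply \eqref{ent} with
$V_i=\pm b_i$, and then \eqref{pl} and \eqref{reg}:
$$
l\log2\le\Phi(u)+8\sum_at_aL_u(a)\le l/2+Cd.
$$
As $\log2>\frac12$, the claim follows.

Now take $\Gamma=A^*$ and $t_b=\sum_j\P\{X_j-X_j'=b\}$. By \eqref{ent} and
\eqref{reg}, $H(W)\le\Phi(t)+Cd$. The characteristic functions $\varphi_j$ of the
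$X_j$ satisfy
$$
\sum_j(1-|\varphi_j(\theta)|^2)=\sum_bt_b\,(1-\cos\langle b,\theta\rangle).
$$
Since $|\varphi_j|\le e^{-(1-|\varphi_j|^2)/2}$, we get $Q(W)\le e^{-\Phi(t/2)}$.
The first inequality in \eqref{HQ1} now follows from \eqref{dbl}.

Finally, let $B$ be a uniformly random subset of $\{1,\dots,n\}$, and for each
fixed $B$ let $W_B=\sum_{j\in B}X_j$. The difference $H(W)-H(W_B)$ is the mutual
information between $(X_j)_{j\notin B}$ and $W$. By independence it is at least
$\sum_{j\notin B}J_j$. Also
$$
\E\,Q(W_B)\le\int\prod_j\frac{1+|\varphi_j|}2\,d\theta
\le\int\prod_je^{-(1-|\varphi_j|^2)/4}\,d\theta=e^{-\Phi(t/4)}.
$$
Therefore $\frac12\sum J_j\le H(W)-\E H(W_B)\le\Phi(t)-\Phi(t/4)+Cd\le Cd$.
\end{proof}

\section{{\bf Smoothing Estimates}}

\noindent
Fix $a_1,\dots,a_l\in A$, with repetitions allowed. For $B\subset\{1,\dots,l\}$,
let $\pi_B$ be the probability function of $U_B=\sum_{i\in B}a_i\ep_i$, where
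the $\ep_i$ are independent fair $0$-$1$ variables. For $j\notin B$, put
$$
\iota_j(B)=H(U_{B\cup\{j\}})-H(U_B)\in[0,\log2].
$$
This is the mutual information between $\ep_j$ and $U_B+a_j\ep_j$, so it does not
increase when $B$ grows. Let $B(s)$ contain each index independently with
probability $s$. The functions
$\eta_j(s)=\E\,\iota_j(B(s)\setminus\{j\})$ are non-increasing on $[0,1]$.

\begin{lemma}\label{sm}
We have
\begin{equation}\label{eta}
\sum_j\eta_j(s)\le\frac{Cd}s,\qquad\sum_j\int_0^1\eta_j(s)^2\,ds\le7d.
\end{equation}
Moreover, for $s\le\frac12$ and $B=B(2s)\setminus\{j\}$,
\begin{align}
\E\sum_y\Big(\sqrt{\pi_B(y-a_j)}-\sqrt{\pi_B(y)}\Big)^2&\le4\,\eta_j(s),
\label{hel}\\
\E\sum_y\big(\pi_B(y-a_j)-4\pi_B(y)\big)_+&\le64\,\eta_j(s)^2.\label{sing}
\end{align}
\end{lemma}

\begin{proof}
Since $s\sum_j\eta_j(s)=\E\sum_{j\in B(s)}\iota_j(B(s)\setminus\{j\})$, the first
bound follows from \eqref{HQ2} applied to $U_{B(s)}$.

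For the second, fix $0<z<1$, and let $s_j$ be the length of the interval on which
$\eta_j>z$. Let $B'$ contain each $j$ independently with probability $s_j$.
Differentiating the expected entropy along the path of inclusion probabilities
$\min(s,s_j)$, and using monotonicity and Lemma \ref{sauer}, we get
$$
z\sum_js_j\le\sum_j\int_0^{s_j}\eta_j(s)\,ds\le\E H(U_{B'})
\le d\log\frac2z+\frac z2\sum_js_j.
$$
Hence
$\sum_j\int_0^1\eta_j^2\,ds=\int_0^12z\sum_js_j\,dz\le4d\int_0^1\log(2/z)\,dz\le7d$.

Pinsker's inequality for the conditional law of $\ep_j$ gives, for each fixed
$B\not\ni j$,
$$
4\,\iota_j(B)\ge\sum_y\frac{(\pi_B(y-a_j)-\pi_B(y))^2}{\pi_B(y-a_j)+\pi_B(y)}
\ge\sum_y\Big(\sqrt{\pi_B(y-a_j)}-\sqrt{\pi_B(y)}\Big)^2.
$$
This proves \eqref{hel}. Since $u-2u'\le2(\sqrt u-\sqrt{u'})^2$, it also shows
that $R_B=(\pi_B*\delta_{a_j}-2\pi_B)_+$ has total mass at most $8\,\iota_j(B)$.
Note that $R_B*\delta_{-a_j}\le\pi_B$. If $B$ is a disjoint union of $B_1$ and
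$B_2$, then
\begin{align*}
\pi_B*\delta_{a_j}&\le2\pi_B+(R_{B_1}*\delta_{-a_j})*(\pi_{B_2}*\delta_{a_j})\\
&\le4\pi_B+R_{B_1}*R_{B_2}*\delta_{-a_j}.
\end{align*}
So the sum in \eqref{sing} is at most $64\,\iota_j(B_1)\iota_j(B_2)$. Take
$B_1=\{i\ne j:u_i\le s\}$ and $B_2=\{i\ne j:u_i>1-s\}$, with independent $u_i$
uniform on $(0,1)$. Then $\iota_j(B_1)$ is non-decreasing and $\iota_j(B_2)$ is
non-increasing in each $u_i$. By Harris's inequality \cite{H}, two such functions
of independent variables are non-positively correlated. This gives \eqref{sing}.
\end{proof}

We return to the setting of Section 2, with $x$ fixed. For a family of random
variables $\zeta=(\zeta_j)_{j\le n}$, write
$[\zeta]=\sum_jp_j^2\,\E_x\zeta_j$.

\begin{proposition}\label{cells}
There is a non-increasing function $\sigma\ge0$ on $(0,1]$ with
$\int_0^1\sigma(s)\,ds\le Cdp$ and the following property. For every $T$ and any
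two of its cells $I,I'$, with $s=\min(|I|,|I'|)$,
$$
\Big[\Big(\sqrt{\rho^T(I)}-\sqrt{\rho^T(I')}\Big)^2\Big]\le\frac{Cdp}s,\qquad
\Big[\big(\rho^T(I)-4\rho^T(I')\big)_+\Big]\le\sigma(s).
$$
\end{proposition}

\begin{proof}
Assume $I\ne I'$, so that $s\le\frac12$. Let $\phi(u,u')$ be either
$(\sqrt u-\sqrt{u'})^2$ or $(u-4u')_+$. Both functions are convex and homogeneous
of degree one. If $\mathbf W$ is the vector of increments of $W(\cdot)$ over the
cells, then $p_j\,\E_x\phi(\rho_j^T(I),\rho_j^T(I'))$ equals
$$
\sum_{\mathbf z}\phi\Big(\P_x\{X_j\ne0,\mathbf W=\mathbf z\mid\tau_j\in I\},\
\P_x\{X_j\ne0,\mathbf W=\mathbf z\mid\tau_j\in I'\}\Big).
$$
Choose subintervals $I_0\subset I$ and $I_0'\subset I'$ of length $s$, and let $B$
be the set of $i\ne j$ with $X_i\ne0$ and $\tau_i\in I_0\cup I_0'$. Condition on
$X$, on $B$, and on all $\tau_i$ with $i\notin B\cup\{j\}$. These data are
independent of $\tau_j$. Given that $\tau_j\in I\cup I'$, they determine the
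increments over the other cells and the sum of the increments over $I$ and $I'$.
Up to a known shift, the increment over $I$ is $U_B+X_j1_{\{\tau_j\in I\}}$, with
weights $a_i=X_i$ and $\ep_i=1_{\{\tau_i\in I_0\}}$. By convexity, the last sum is
at most
$$
\E_x\,1_{\{X_j\ne0\}}\sum_y\phi\big(\pi_B(y-X_j),\pi_B(y)\big).
$$
Multiply by $p_j\le p$, sum over $j$, and apply Lemma \ref{sm} conditionally on
$X$ to the list of non-zero $X_i$. The claim follows with
$\sigma(s)=64\,p\,\E_x\sum_{j:X_j\ne0}\eta_j(s)^2$.
\end{proof}

\section{{\bf Proof of Theorem \ref{T1} in the Non-Degenerate Case}}

\noindent
In this section we prove the following bound, which is Theorem \ref{T1} for
$p\le\frac23$.

\begin{proposition}\label{nondeg}
If $p\le\frac23$, then $w(x)\le e^{Cdp}\,v(x)$ for all $x$.
\end{proposition}

We begin with an elementary estimate of the integrand in \eqref{rat}. Put
$\ell(u)=1-\min(u,32)$. For $u,u'\ge0$,
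\begin{equation}\label{lip}
\big(1+\sqrt u+\sqrt{u'}\big)\,|\ell(u)-\ell(u')|\le C\,|\sqrt u-\sqrt{u'}|.
\end{equation}
This is clear if $\max(u,u')\le128$ or $\min(u,u')\ge32$. In the remaining case
it follows from $|\sqrt u-\sqrt{u'}|\ge\frac12\max(\sqrt u,\sqrt{u'})$.

\begin{lemma}\label{point}
Let $r,\beta,\gamma,\bar\gamma\ge0$, with $\gamma=0$ if $\bar\gamma=0$. Put
\begin{gather*}
\Delta_0=(r-4\gamma)_++(\gamma-4r)_+,\qquad\Delta_1=|\sqrt r-\sqrt\gamma|,\\
\Delta_2=|\sqrt\beta-\sqrt\gamma|,\qquad
\Delta_3=\bar\gamma^{-1/4}\,|\sqrt\gamma-\sqrt{\bar\gamma}|,
\end{gather*}
where $\Delta_3=0$ if $\bar\gamma=0$. Then
$$
(r-1)(1-\beta)\le-\tfrac12(\sqrt\gamma-1)^2+(r-\gamma)\,\ell(\bar\gamma)
+C\big(\Delta_0+\Delta_2^2+\Delta_1(\Delta_2+\Delta_3)\big).
$$
\end{lemma}

\begin{proof}
The difference $(r-1)(1-\beta)-(r-\gamma)\ell(\bar\gamma)$ is the sum of four
terms,
$$
(\gamma-1)\ell(\gamma)+(\gamma-1)(\ell(\beta)-\ell(\gamma))
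+(r-\gamma)(\ell(\beta)-\ell(\bar\gamma))+(1-r)(\beta-32)_+.
$$
The first is at most $-(\sqrt\gamma-1)^2$. By \eqref{lip}, the second is at most
$C|\sqrt\gamma-1|\,\Delta_2\le\frac12(\sqrt\gamma-1)^2+C\Delta_2^2$.

For the third, use $|r-\gamma|\le\Delta_0+3\sqrt\gamma\,\Delta_1$, the
boundedness of $\ell$, and
$$
\sqrt\gamma\,|\ell(\beta)-\ell(\gamma)|\le C\Delta_2,\qquad
\sqrt\gamma\,|\ell(\gamma)-\ell(\bar\gamma)|\le C\Delta_3.
$$
Both bounds follow from \eqref{lip}. In the latter one may assume
$\min(\gamma,\bar\gamma)\le32$, and then
$\gamma^{1/2}\bar\gamma^{1/4}\le C(1+\sqrt\gamma+\sqrt{\bar\gamma})$.

The fourth term is positive only if $r<1$ and $\beta>32$, and is then at most
$\beta$. If $\beta\ge4\gamma$, we have $\beta\le4\Delta_2^2$. Otherwise
$\gamma>8r$, and $\beta<4\gamma\le8\Delta_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nondeg}]
Fix $x$ with $w(x)>0$. Define the energy of a finite set $T$ by
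$$
\En(T)=\Big[\Big(\sqrt{\rho^T((0,1])}-1\Big)^2\Big].
$$
It is non-negative and bounded uniformly in $T$. Let $K$ be an absolute constant,
to be chosen below. Starting from the empty set, add points one at a time, as
long as some point increases the energy by more than $Kdp$. The procedure stops
at a set $T$ with $m=|T|+1$ cells such that
\begin{equation}\label{greedy}
\En(T)\ge Kdp\,(m-1),\qquad\En(T\cup\{t\})-\En(T)\le Kdp\quad\text{for all }t.
\end{equation}
We apply Proposition \ref{ratio} with this $T$.

Fix $t\notin T$. Let $I_t$ be the cell containing $t$, and put $s=t^+-t$.
Suppressing the index $j$, take $r,\beta$ from \eqref{rbeta}, and set
$$
\gamma=\rho^{T\cup\{t\}}((0,1]),\quad
\bar\gamma=\E_x(\gamma\mid\F_T)=\rho^T((0,1]),\quad
\bar r=\E_x(r\mid\F_T)=\rho^T(I_t).
$$
Let $\Delta_0,\dots,\Delta_3$ be as in Lemma \ref{point}, and let
$\Delta_4=|\sqrt{\bar r}-\sqrt{\bar\gamma}|$. Conditioning on $\F_T$ gives, for
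each $j$,
\begin{equation}\label{incr}
\E_x\Delta_3^2=2\,\E_x(\sqrt{\bar\gamma}-\sqrt\gamma)
=\E_x(\sqrt\gamma-1)^2-\E_x(\sqrt{\bar\gamma}-1)^2.
\end{equation}
We also have $|\bar r-\bar\gamma|\le\Delta_4^2+2\sqrt{\bar\gamma}\,\Delta_4$, while
$\sqrt{\bar\gamma}\,|\ell(\bar\gamma)|\le C|\sqrt{\bar\gamma}-1|$ by \eqref{lip}.
So
$$
\E_x(r-\gamma)\ell(\bar\gamma)=\E_x(\bar r-\bar\gamma)\ell(\bar\gamma)
\le\tfrac14\,\E_x(\sqrt{\bar\gamma}-1)^2+C\,\E_x\Delta_4^2.
$$
Since the quantity in \eqref{incr} is non-negative, Lemma \ref{point} yields
$$
\E_x(r-1)(1-\beta)\le-\tfrac14\,\E_x(\sqrt{\bar\gamma}-1)^2
+C\,\E_x\big(\Delta_0+\Delta_2^2+\Delta_4^2+\Delta_1(\Delta_2+\Delta_3)\big).
$$
The weights $t/(1-tp_j)$ in \eqref{rat} lie between $t$ and $3t$. Therefore
\begin{equation}\label{almost}
\log\frac{w(x)}{v(x)}\le-\frac18\,\En(T)+C\int_0^1t\,
\big[\Delta_0+\Delta_2^2+\Delta_4^2+\Delta_1(\Delta_2+\Delta_3)\big]\,dt.
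\end{equation}

Each of $\beta$, $\gamma$, $\bar\gamma$ is an average over cells, so we may use
convexity together with Proposition \ref{cells}. For instance, summing over the
$m+1$ cells of $T\cup\{t\}$,
$$
[\Delta_2^2]\le\frac1t\sum_{I,I'}|I|\,|I'|\cdot
Cdp\,\Big(\frac1{|I|}+\frac1{|I'|}\Big)\le\frac{Cdp\,m}t.
$$
In the same way, and using $u\,\sigma(u)\le Cdp$ for the last bound,
$$
[\Delta_1^2]\le Cdp\Big(\frac1s+m\Big),\qquad
[\Delta_4^2]\le Cdp\Big(\frac1{|I_t|}+m\Big),\qquad
[\Delta_0]\le2\sigma(s)+Cdp\,m.
$$
By \eqref{greedy} and \eqref{incr}, $[\Delta_3^2]\le Kdp$. Cauchy's inequality
now gives
$$
t\,[\Delta_1(\Delta_2+\Delta_3)]\le
Cdp\,\big(s^{-1/2}+\sqrt m\,\big)\big(\sqrt m+\sqrt K\,\big).
$$
Recalling that $s=t^+-t$ and integrating cell by cell, we find
$$
\int_0^1\frac{dt}{|I_t|}=m,\qquad\int_0^1\sigma(s)\,dt\le Cdp\,m,\qquad
\int_0^1\frac{dt}{\sqrt s}=2\sum_I\sqrt{|I|}\le2\sqrt m.
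$$
Thus \eqref{almost} and \eqref{greedy} lead to
$$
\log\frac{w(x)}{v(x)}\le-\frac K8\,dp\,(m-1)+C_0\,dp\,(m+K),
$$
where the absolute constant $C_0$ does not depend on $K$. With $K=8C_0$, the
right side equals $C_0(1+K)\,dp$.
\end{proof}

\section{{\bf Proof of Theorem \ref{T1} in the Degenerate Case}}

\noindent
Now let $0<q=1-p<\frac13$. For laws $\pi_1,\dots,\pi_n$ on $\{0,1,\dots\}$, let
$w_\pi$ be the probability function of $\sum_j\sum_{i\le N_j}Y_{ji}$. Here all
the variables are independent, $N_j$ has law $\pi_j$, and $Y_{ji}$ is distributed
as $X_j$ given $X_j\ne0$. Denote by $B_z$ and $P_z$ the Bernoulli and Poisson laws
with mean $z$. Then $w$ corresponds to $\pi_j=B_{p_j}$, and $v$ to
$\pi_j=P_{p_j}$.

Call the passage from $\pi$ to $\pi'$ a \emph{step} if, for every $j$,
$$
\pi_j=\kappa_j+\int P_u*B_z\,d\omega_j(u,z),\qquad
\pi_j'=\kappa_j+\int P_{u+z}\,d\omega_j(u,z),
$$
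where $\kappa_j$ and $\omega_j$ are non-negative measures and $z\le\frac23$ on the
support of $\omega_j$. Condition on the components of these mixtures, apply
Proposition \ref{nondeg} to the Bernoulli parts, and convolve with the rest.
This shows that $w_\pi\le e^{Cd}\,w_{\pi'}$ for each step. It is therefore enough
to pass from $B_{p_j}$ to $P_{p_j}$, for all $j$ at once, in at most $C\log(1/q)$
steps.

Put $h=p_j/3\le\frac13$. We follow the chain of probability laws
$$
B_{3h}\ \longrightarrow\ \tfrac32P_{2h}-\tfrac12P_0\ \longrightarrow\
2P_{2h}-P_h\ \longrightarrow\ P_{3h}.
$$
For the first arrow, consider
$$
\pi^{(s)}=(1-s)B_{3h}+s\big(\tfrac32P_{2h}-\tfrac12P_0\big)
=B_{3h}+\tfrac32\,s\,(P_{2h}-B_{2h}),\qquad0\le s\le1.
$$
Since $e^{-2h}>\frac12$, we have $\pi^{(s)}(0)\ge\frac14\max(q,s)$ and
$\pi^{(s)}(1)\ge\frac32h$. Hence $\pi^{(s)}\ge\frac32\delta B_{2h}$ whenever
$\delta\le\frac16\max(q,s)$, and for such $\delta$ one step takes $\pi^{(s)}$ to
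$\pi^{(s+\delta)}$. We reach $s=1$ in at most $C\log(1/q)$ steps.

For the other two arrows we use the identity
$\frac d{du}\frac{P_u}{b-u}=\frac{P_u*B_{b-u}}{(b-u)^2}$. It gives
\begin{align*}
\tfrac32P_{2h}-\tfrac12P_0&=\big(\tfrac32P_{2h}-P_h\big)
+\int_0^hP_u*B_{2h-u}\,\frac{h\,du}{(2h-u)^2},\\
2P_{2h}-P_h&=\int_h^{2h}P_u*B_{3h-u}\,\frac{2h\,du}{(3h-u)^2}.
\end{align*}
The measure $\frac32P_{2h}-P_h$ is non-negative because $e^h<\frac32$. The two
mixing measures have masses $\frac12$ and $1$, and all the Bernoulli parameters
are at most $2h\le\frac23$. So each of these arrows is a single step, and
Theorem \ref{T1} is proved. \qed

\section{{\bf Proof of Theorem \ref{T2} and Corollary \ref{C3}}}

\noindent
The upper bound in Theorem \ref{T2} is contained in Theorem \ref{T1}. For the
lower bound we select a random part of a dissociated set and use Riesz products,
as in the theory of Sidon sets (Pisier \cite{Pi}; see also \cite{H-Y}).

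\begin{proof}[Proof of Theorem \ref{T2}]
A single two-valued summand gives $D_\infty=p$, so we may assume that $d$ exceeds
any given absolute constant. For real $y$ and $s$, put $u=1-\cos y$ and
$$
g_s(y)=\exp\big\{\lambda\big(-2u+s(2u-4u^2)\big)\big\},\qquad
\kappa(s)=\log\frac1{2\pi}\int_{-\pi}^\pi g_s(y)\,dy.
$$
By Laplace's method, $\kappa'(0)\to\frac12$ as $\lambda\to\infty$. Fix absolute
constants $\lambda\ge1$ and $s_0>0$ such that
$\eta=\kappa(0)-\kappa(-s_0)>0$.

Let $a_1,\dots,a_d\in A$ be dissociated. For $B\subset\{1,\dots,d\}$, the function
$$
\Lambda_B(s)=\log\int\prod_{i\in B}g_s(\langle a_i,\theta\rangle)\,d\theta
$$
is convex. Since $g_0$ has non-negative Fourier coefficients,
$\Lambda_B(0)\ge|B|\,\kappa(0)$.

Write $e^{-\kappa(-s_0)}g_{-s_0}(y)=1+\sum_{k\ge1}b_k\cos ky$, and put
$b=\sum|b_k|<\infty$ and $S_k=\sum_{i\le d}\cos k\langle a_i,\theta\rangle$. The
inequality $e^{z\cos y}\le\cosh z+\sinh z\cos y$ and dissociativity give
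$\int e^{zS_k}\,d\theta\le(\cosh z)^d\le e^{z^2d/2}$ for real $z$. Let $B$ contain
each index independently with probability $\delta$. By the convexity of the
exponential function,
$$
\E\,e^{\Lambda_B(-s_0)-|B|\kappa(-s_0)}
\le\int\exp\Big\{\delta\sum_kb_kS_k\Big\}\,d\theta\le e^{\delta^2b^2d/2}.
$$
Take $\delta=\min(1,\eta/(4b^2))$. For large $d$, the inequalities of Markov and
Chebyshev provide a set $B$ with $|B|\ge\delta d/2$ and
$$
\Lambda_B(-s_0)-|B|\,\kappa(-s_0)\le\log2+\delta^2b^2d/2\le\eta\,|B|/2.
$$
For this set, $\Lambda_B(0)-\Lambda_B(-s_0)\ge\eta\,|B|/2\ge cd$.

Put $l=\lceil4\lambda/p\rceil$ and $\ep=\lambda/l$, so that
$p/8\le\ep\le p/4\le\frac18$. For each $i\in B$, take $l$ summands equal to $a_i$
with probability $\ep$ and to $0$ otherwise. We have
$$
\ep^{-1}\log\big(1-2\ep(1-\ep)u\big)\ge-2u+\ep\,(2u-4u^2),\qquad0\le u\le2.
$$
So Parseval's identity gives $\log\sum w^2\ge\Lambda_B(\ep)$ and
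$\log\sum v^2=\Lambda_B(0)$. Since $w\le e^{D_\infty}v$, convexity yields
$$
2D_\infty\ge\Lambda_B(\ep)-\Lambda_B(0)
\ge\frac\ep{s_0}\big(\Lambda_B(0)-\Lambda_B(-s_0)\big)\ge cdp. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
For $k=0$ use $1-p_j\le e^{-p_j}$. For $k\ge1$, replacing each $X_j$ by
$\min(X_j,k+1)$ changes neither $\P\{W=k\}$ nor $\P\{Z=k\}$. After this
replacement $d\le C\log(k+1)$, and Theorem \ref{T1} applies.

To see the optimality, let $X_j=3^{j-1}$ with probability $p$ and $X_j=0$
otherwise, and let $k=(3^n-1)/2$. Then $w(k)=p^n$. A representation
$k=\sum_jm_j3^{j-1}$ with $m_j\ge0$ is determined by its carries
$e_1,\dots,e_{n-1}\ge0$, and $\sum m_j=n+2\sum e_j$. Hence
$v(k)\le e^{-np}p^n(1-p^2)^{-n}$, and $w(k)/v(k)\ge e^{np/3}\ge(k+1)^{cp}$.
\end{proof}

\section{{\bf Relative Entropy and Difference of Entropies}}

\begin{proof}[Proof of Theorem \ref{T4}]
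Since $D\ge\log\frac1{Q(Z)}-H(W)$, the lower bound for $D$ in \eqref{KL1} follows
from \eqref{HQ1}.

For the upper bounds we may assume $p<1$, by continuity. Keep the law of each
$X_j$ given $X_j\ne0$ fixed, and regard $D$ and $H=H(W)$ as functions of the
probabilities $s_j=\P\{X_j\ne0\}\in(0,1)$. For a fixed $j$, write
$w=(1-s_j)w_0+s_jw_1$, where $w_0$ and $w_1$ are the laws of $W$ given $X_j=0$ and
$X_j\ne0$. Put $D_i=D(w_i||w)$ and $\Delta=H(w_1)-H(w_0)\ge0$. Lemma \ref{flow}
and a direct computation give
\begin{equation}\label{ders}
\frac{\partial D}{\partial s_j}\le D_0,\qquad
\frac{\partial H}{\partial s_j}=\Delta+D_1-D_0,\qquad
J_j=J+s_j\Delta,
\end{equation}
where $J=(1-s_j)D_0+s_jD_1$. We claim that
\begin{equation}\label{two}
D_0\log\frac1{s_j}\le J,\qquad D_1\log\frac1{1-s_j}\le J.
\end{equation}
Let $\psi(u)=\Psi(1+u,1)$. The ratio $\psi(u)/u^2=\int_0^1\frac{1-z}{1+zu}\,dz$
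decreases on $[-1,\infty)$ and equals $1$ at $u=-1$. If $w_0/w=1+u$, then
$w_1/w=1-bu$ with $b=(1-s_j)/s_j$. As $-bu\le b$, we get
$\psi(-bu)\ge u^2\psi(b)\ge\psi(u)\psi(b)$. Thus $D_1\ge\psi(b)D_0$. The first
bound in \eqref{two} follows because $1-s_j+s_j\psi(b)=\log(1/s_j)$, and the
second is symmetric.

Now move along the path $s_j=\min(s,p_j)$, $0<s\le p$. On this path
$D\le\sum s_j^2\to0$ as $s\to0$. By \eqref{ders}, \eqref{two} and \eqref{HQ2},
$$
\frac{dD}{ds}\le\frac{J_1+\dots+J_n}{\log(1/s)}\le\frac{Cd}{\log(1/s)},
$$
which proves \eqref{KL2}. For $s_j\ge\frac12$, the same relations give
$\partial(D+H)/\partial s_j\le\Delta+D_1\le2J_j$. So $D+H$ grows by at most $Cd$
on the part of the path with $s\ge\frac12$.

Let $W^*$ and $Z^*$ correspond to $s_j=\min(\frac12,p_j)$. By \eqref{KL2} and
\eqref{HQ1},
$$
D+H(W)\le H(W^*)+Cd\le\log\frac1{Q(Z^*)}+Cd\le\log\frac1{Q(Z)}+Cd,
$$
since the law of $Z^*$ is a convolution factor of the law of $Z$. Together with
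$H(W)\ge\log\frac1{Q(W)}$, this completes the proof of \eqref{KL1}.
\end{proof}

\begin{remark}\label{sharp}
Let $p\le\frac12$ and $n=\lfloor1/p\rfloor$. Let $X_j=a_j=(1,j,j^2)$ with
probability $p$, and $X_j=0$ otherwise. Counting subset sums gives
$d\le C\log(1/p)$. The vector $W$ never equals any of the points $2a_j$, while $Z$
does so with probability at least $\frac12np^2e^{-np}\ge cp$. Hence $D\ge cp$.
Both $D$ and $d$ add up over independent copies placed in separate coordinates.
So \eqref{KL2} cannot be improved in the class of sets of dimension at most $d$,
once $d\ge C\log(1/p)$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{C5}]
By \eqref{HQ1}, both $H(W)+\log Q(W)$ and $H(Z)+\log Q(Z)$ lie between $0$ and
$Cd$. So $H(Z)-H(W)$ differs from $\log(Q(W)/Q(Z))$ by at most $Cd$, and
\eqref{KL1} applies.
\end{proof}

\end{document}
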